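\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Td}{Td}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\half}{\frac{1}{2}}

\begin{document}

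\title{Poles of Jacobi trace functions and elliptic genera of associated varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine the singularities of the Jacobi trace function of a simple quasi-lisse vertex operator algebra $V$ along the walls of its domain of convergence. Each wall corresponds to a fixed locus $Y$ in the associated variety of $V$. A filtration of $V$ is constructed whose graded pieces are coherent sheaves on $Y$. On a dense open set they are identified with a Witten bundle tensored with a bundle of simple vertex algebras. When $Y$ minus its vertex lies locally in one symplectic leaf, the polar part of the trace function is shown to be, coefficient by coefficient, an elliptic genus of the projectivization of $Y$. For simple poles a residue formula is proved; it is the vertex-algebraic form of the Higgsing prescription of Gaiotto, Rastelli and Razamat.
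\end{abstract}

\section{Introduction}

Throughout this paper $V=\oplus_{n\geq 0}V_n$ is a vertex operator algebra (VOA) of central charge $\mathbf{c}$ with $V_0=\C\mathbf{1}$. The modes of a state $v$ are written $v(n)$, and the Virasoro operators $L(n)$. Let $C_2(V)$ be the span of the states $u(-2)v$. The products $u(-1)v$ and $u(0)v$ make
\[
R=V/C_2(V)
\]
a Poisson algebra. Its maximal spectrum $X$ is the \emph{associated variety} of $V$ (\cite{A}). The coordinate ring $\C[X]$ is $R$ modulo its nilradical, and $\bar v$ denotes the image of $v$ in either ring.

We always assume that $V$ is \emph{simple} and \emph{quasi-lisse}. The second condition means that $R$ is finitely generated and that $X$ has finitely many symplectic leaves (\cite{AK}). It holds for $C_2$-cofinite VOAs, where $X$ is a point, and for affine VOAs of admissible level. It is conjectured to hold for the chiral algebras of four-dimensional $N=2$ superconformal theories (\cite{BR}). Each point $p\in X$ carries the following data:
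\begin{enumerate}
\item The cotangent space $E_p$ of the leaf through $p$. It is a symplectic vector space.
\item A simple $\half\Z$-graded vertex algebra $A_p$, constructed by Dong, Gao, Ren and Zhu \cite{DGRZ}. It is the tensor product of the $\beta\gamma$-system on $E_p$ and a simple vertex algebra $W_p$ (Subsection \ref{Subsection-Point}).
\end{enumerate}

Fix commuting elements $h_1,\dots,h_m\in V_1$ whose zero modes are semisimple on $V$ with integer eigenvalues. An element $t=(q,\zeta_1,\dots,\zeta_m)$ of the torus $\T=(\C^*)^{m+1}$ acts on $V$ as $q^{L(0)}\zeta_1^{h_1(0)}\cdots\zeta_m^{h_m(0)}$. It therefore acts on $X$, and $q^{L(0)}$ makes $X$ a cone with vertex $0$. Write $V^\lambda$ for the weight space of $\lambda\in\Z^{m+1}$. With $q=e^{2\pi i\tau}$, $\tau\in\mathbb{H}$ and $\zeta_j=e^{2\pi iz_j}$, the \emph{Jacobi trace function} of $V$ is
\begin{equation}\label{Jacobi}
J(\tau,\underline z)=q^{-\mathbf{c}/24}Z(t),\qquad Z(t)=\tr_V t=\sum_\lambda \dim V^\lambda\, t^\lambda .
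\end{equation}

For strongly regular $V$, Krauel and Mason \cite{KM} showed that $J$ is a component of a vector-valued weak Jacobi form, and they expressed the hope of a closer link between VOAs and elliptic genera. Once $X$ is larger than a point, $J$ usually has poles. Our aim is to show that elliptic genera are found in these poles.

Call an operator
\[
D=aL(0)+b_1h_1(0)+\cdots+b_mh_m(0)\qquad(a,b_j\in\Z)
\]
\emph{supporting} if $a>0$ and the eigenvalues of $D$ on $\C[X]$ are nonnegative. Such operators describe the walls of the domain of convergence of (\ref{Jacobi}). It will be useful to allow $D=0$ as well. Square brackets denote eigenspaces of $D$, as in $V[n]$. Let
\[
Y=\Spec \C[X][0]\subseteq X
\]
be the fixed locus of the group $\{s^D\mid s\in\C^*\}$. Let $U$ be the set of points of $Y$ having a neighborhood in $Y$ that lies in a single leaf. Then $U$ is smooth, open and dense in $Y$. If $Y\neq\{0\}$, it equals $Y\setminus\{0\}$ when $Y$ is a curve, and also when $X\setminus\{0\}$ is a single leaf.

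The spaces $E_p$ form a vector bundle $E$ on $U$. Put $E_+=\oplus_{k>0}E[k]$ and introduce the \emph{Witten bundle}
\begin{equation}\label{Theta}
\Theta=\Sym(E_+)\otimes\bigotimes_{j\geq 1}\Sym(q^jE).
\end{equation}
Here $q^jE$ is $E$ with its $\T$-action twisted by the character $q^j$. We grade $\Theta$ by giving $q^jE$ degree $j+\half$.

\begin{theorem}\label{TheoremGenus}
Let $V$ be a simple quasi-lisse VOA and let $D$ be supporting or zero. The algebras $W_p$, $p\in U$, are the fibers of a $\T$-equivariant graded bundle $\cW$. Let $\cN(d)$ be the part of degree $d$ in $\cN=\Theta\otimes\cW$.
\begin{enumerate}
\item There is a $\T$-stable filtration $V=\Phi^0\supseteq\Phi^{1/2}\supseteq\Phi^1\supseteq\cdots$ with zero intersection and with the following property. Each $M(d)=\Phi^d/\Phi^{d+1/2}$ embeds equivariantly as a finitely generated $\C[Y]$-submodule of $\Gamma(U,\cN(d))$, and the sheaf that it defines on $U$ is $\cN(d)$.
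\item Suppose that $D$ is supporting, and fix $n\in\Z$. Then $\cN[n]$ has finite rank and the filtration is finite on $V[n]$. If moreover $U=Y\setminus\{0\}$, then
\begin{equation}\label{Genus}
\dim V[n]^\lambda=\sum_i(-1)^i\dim H^i\bigl(U,(\Theta\otimes\cW)[n]\bigr)^\lambda
\end{equation}
for every $\lambda$ whose $L(0)$-component is sufficiently large.
\end{enumerate}
\end{theorem}

The character of $V[n]$ is thus a rational function on $\T$, and (\ref{Genus}) determines it up to a Laurent polynomial. The right side of (\ref{Genus}) is an index on the projective orbifold $\mathbb{P}(Y)=U/\C^*$. It is an elliptic genus with coefficients in a bundle of vertex algebras.

To see this in familiar form, suppose that $D=L(0)-h(0)$, that $U=Y\setminus\{0\}$, and that $\C[Y]$ is generated in weight one. Then $P=\mathbb{P}(Y)$ is a projective manifold and $E=T^*U\oplus q\,TU$. The group $\zeta^{h(0)}$ acts freely on $U$, so all our bundles descend to $P$. Fix $n$ and let $\alpha$ be large. By Riemann--Roch, the space of states of $h(0)$-charge $\alpha$ and weight $\alpha+n$ has dimension equal to the coefficient of $q^n$ in
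\begin{equation}\label{Witten}
\prod_{j\geq1}(1-q^j)^{-2}\int_P e^{\alpha c_1(\cO(1))}\Td(P)\,
\ch\Bigl(\bigotimes_{j\geq1}\Sym_{q^j}(TP\oplus T^*P)\Bigr)\sum_k q^k\ch\cW[k].
\end{equation}

The last factor is $1$ when $\Spec R$ is smooth and symplectic along $U$ (Lemma \ref{Trivial}). For example, take the simple affine VOAs of types $D_4,E_6,E_7$ at levels $-2,-3,-4$, with $h$ a minuscule coweight. Away from $0$, the scheme $\Spec R$ is the minimal nilpotent orbit (\cite{AM}, Sections 2 and 3). In these three cases (\ref{Witten}) is the twisted Witten genus of the four-dimensional quadric, the spinor tenfold and the Cayley plane, respectively.

The second theorem concerns $Z$ as an analytic function, and does not assume that $U=Y\setminus\{0\}$. For a subcone $Y'\subseteq X$ of dimension $\delta$, put $\deg Y'=\lim_{u\to1^-}(1-u)^\delta\tr_{\C[Y']}u^{L(0)}$.

\begin{theorem}\label{TheoremPole}
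Let $V$ be a simple quasi-lisse VOA.
\begin{enumerate}
\item For $|q|<1$, the series $Z(t)$ converges absolutely if and only if $|t^\kappa|<1$ for every nonzero weight $\kappa$ of $\C[X]$.
\item Let $D$ be supporting and $\delta=\dim Y$. Let $Y_1,\dots,Y_l$ be the components of $Y$ of dimension $\delta$, and choose $p_i\in U\cap Y_i$. Then for $0<|s|<1$,
\begin{equation}\label{Leading}
\lim_{u\to1^-}(1-u)^\delta\tr_V u^{L(0)}s^D=\sum_{i=1}^l\deg Y_i\cdot\tr_{\Theta_{p_i}\otimes W_{p_i}}s^D .
\end{equation}
\item Let $D$ be supporting with $Y\neq\{0\}$, and let $x\in V^\lambda$ be such that $0$ is the only zero of $\bar x$ on $Y$. Let $t_0=(q,\zeta_1,\dots,\zeta_m)$ satisfy $|q|<1$, $t_0^\lambda=1$, and $|t_0^\kappa|<1$ for every weight $\kappa$ of $\oplus_{k>0}\C[X][k]$. Then $(1-t^\lambda)Z(t)$ extends holomorphically to a neighborhood of $t_0$, and its value at $t_0$ is
\begin{equation}\label{Residue}
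\sum_{p}\frac{\tr_{W_p}t_0}{\det_{E_{+,p}}(1-t_0)\prod_{j\geq1}\det_{E_p}(1-q^jt_0)} .
\end{equation}
The sum is over the finitely many $p\in Y$ with $\bar x(p)=1$ and $t_0p=p$.
\end{enumerate}
The traces on the right of (\ref{Leading}) and in (\ref{Residue}) converge absolutely.
\end{theorem}

Part 1 is elementary. It shows that (\ref{Jacobi}) converges on all of $\mathbb{H}\times\C^m$, as a weak Jacobi form must, exactly when the $h_j(0)$ act trivially on $\C[X]$. The right side of (\ref{Leading}) is positive for $0<s<1$, so the order of the singularity along a wall is exactly $\dim Y$.

As a check on part 3, take the simple affine VOA for $\mathfrak{sl}_2$ at level $-4/3$. With $x$ a root vector of charge $1$, we have (\cite{KW})
\[
Z=\prod_{n\geq1}\frac{(1-q^{3n})(1-q^{3n}\zeta)(1-q^{3n}\zeta^{-1})}{(1-q^{n})(1-q^{n}\zeta)(1-q^{n}\zeta^{-1})}.
\]
The value of $(1-q\zeta)Z$ at $\zeta=q^{-1}$ is $\prod_{n\geq1}(1-q^n)^{-2}$. This is (\ref{Residue}) with $W_p=\C$, since $t_0$ has eigenvalues $1$ and $q$ on $E_p$.

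Our results have three limits. They concern the adjoint module with no state inserted. They concern the boundary of the domain of convergence, and not the poles lying beyond it. When $\dim Y>1$ we do not prove a meromorphic continuation across the wall; the polar terms below the leading one are identified for each $n$ separately.

Modular properties of quasi-lisse VOAs were established by Arakawa and Kawasetsu \cite{AK}. Arakawa, van Ekeren and Li \cite{AEL} prove Jacobi invariance for a broad class of them. For affine algebras, residues of characters give characters of $W$-algebras by Drinfeld--Sokolov reduction (\cite{FKW}). Gaiotto, Rastelli and Razamat \cite{GRR} argued on physical grounds that the residue of a superconformal index at the pole of a Higgs branch operator is, up to free fields, the index of the Higgsed theory. Formula (\ref{Residue}) proves this for VOAs, with $W_p$ in the role of the Higgsed theory. The state $x$ may have any weight, and no reduction functor is needed.

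The link between chiral differential operators and the Witten genus goes back to \cite{GMS}, and elliptic genera with coefficients in a VOA are studied in \cite{DLMa}. In \cite{GMS,AKM} one starts with a variety and constructs sheaves of vertex algebras on it. Here we start with an abstract VOA and recover the geometry. Beem, Meneghelli and Rastelli \cite{BMR} proposed such a description of four-dimensional chiral algebras, together with a filtration like ours for $D=0$, and tested it on families of examples. Eager, Lockhart and Sharpe \cite{ELS} related the $\beta\gamma$-system on the pure spinor cone to $E_6$ at level $-3$. The closest earlier work is \cite{DGRZ}, from which we take the algebra $A_p$ at a single point. We let $p$ vary and prove that $V$ supplies all the local sections of $\cN$ (Proposition \ref{Generate}). Our use of a flat connection and a Taylor expansion for this is modeled on Fedosov's construction \cite{F}.

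Section \ref{Section-Varieties} collects what we need about $X$ and $A_p$, and Section \ref{Section-Spanning} contains the finiteness estimates. The proofs of Theorems \ref{TheoremGenus} and \ref{TheoremPole} occupy Sections \ref{Section-Genus} and \ref{Section-Pole}.

\section{Associated varieties\label{Section-Varieties}}

\subsection{Leaves and fixed loci}

Since $X$ has finitely many leaves, they are smooth, locally closed subvarieties (\cite{BG}). The tangent spaces of a leaf are spanned by the Hamiltonian vector fields $\xi_b=\{\bar b,\cdot\}$, $b\in V$. For $t\in\T$ we have
\begin{equation}\label{Scaling}
t\bigl(u(n)v\bigr)=q^{-n-1}(tu)(n)(tv).
\end{equation}
So $\T$ rescales the bracket and permutes the leaves. As $\T$ is connected, it preserves each of them.

\begin{lemma}\label{Fixed}
Let $D$ be supporting or zero. Then $U$ is smooth, $\T$-stable, open and dense in $Y$. For $p\in U$:
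\begin{enumerate}
\item The eigenvalues of $D$ on $E_p$ are nonnegative, $E_p[0]=T_p^*U$, and the bracket pairs $E_p[k]$ perfectly with $E_p[a-k]$.
\item The fields $\xi_b$ with $b\in V[a]$ are tangent to $Y$ and span $T_pU$.
\end{enumerate}
\end{lemma}

\paragraph{Proof}
Clearly $U$ is open and $\T$-stable. Each component of $Y$ has a dense open subset that lies in one leaf and misses the other components, so $U$ is dense. Let $S$ be the leaf through $p$. Near $p$, the variety $Y$ is the fixed locus of $\C^*$ on the smooth variety $S$. Hence it is smooth, with tangent space $(T_pS)[0]$.

The space $E_p$ is spanned by differentials of functions on $X$, so its eigenvalues are nonnegative. By (\ref{Scaling}) the bracket lowers $D$-eigenvalues by $a$, while evaluation at $p$ kills $\C[X][k]$ for $k\neq0$. This proves part 1. For $b\in V[a]$, the derivation $\xi_b$ commutes with $D$, so it preserves the ideal $\oplus_{k>0}\C[X][k]$ of $Y$. These fields span $T_pU$ because $E_p[a]$ is dual to $E_p[0]$. $\hfill\Box$

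\subsection{The vertex algebra at a point\label{Subsection-Point}}

Regard $p\in X$ as the functional $v\mapsto\bar v(p)$ on $V$. For $i\geq1$, set
\[
K_{i,p}=\{v\in V\mid p(v(n)w)=0\text{ for all }w\in V,\ n<i-1\}.
\]
Thus $K_{1,p}=\ker p$. For $d\in\half\Z$, let $G_p^d$ be the span of the states
\begin{equation}\label{Words}
v^1(n_1)\cdots v^k(n_k)\mathbf{1},\qquad v^j\in K_{i_j,p},\qquad \sum_{j=1}^k\Bigl(\frac{i_j}{2}-n_j-1\Bigr)\geq d .
\end{equation}
The following result is proved in \cite{DGRZ} (Theorem 4 and Section 3) for every simple VOA of CFT type with $R$ finitely generated.

\begin{theorem}\label{Point}
We have $G_p^d=V$ for $d\leq0$, $G_p^{1/2}=\ker p$, $\bigcap_dG_p^d=0$, and
\begin{equation}\label{Product}
u(n)v\in G_p^{d+e-n-1}\qquad(u\in G_p^d,\ v\in G_p^e).
\end{equation}
The spaces $A_p(d)=G_p^d/G_p^{d+1/2}$ are finite-dimensional, their sum $A_p$ is a simple vertex algebra, and $A_p(\half)=K_{1,p}/K_{2,p}$.
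\end{theorem}

A state $v\in\ker p$ lies in $K_{2,p}$ exactly when the differential of $\bar v$ at $p$ kills every Hamiltonian field. So the differential identifies $A_p(\half)$ with $E_p$. For $e,e'\in E_p$, the product $e(0)e'$ is their Poisson pairing $\langle e,e'\rangle$ times $\mathbf{1}$, and $e(n)e'=0$ for $n>0$ by degree. Hence
\begin{equation}\label{Weyl}
[e(k),e'(n)]=\langle e,e'\rangle\,\delta_{k+n,-1}.
\end{equation}
Let $W_p$ be the joint kernel of the operators $e(n)$ with $e\in E_p$ and $n\geq0$. These operators lower the degree, so the algebraic Stone--von Neumann theorem applies. It shows that the creation operators give an isomorphism
\begin{equation}\label{Stone}
\bigotimes_{j\geq0}\Sym\bigl(E_p(-1-j)\bigr)\otimes W_p\cong A_p .
\end{equation}
Under it, $e(j)$ with $j\geq0$ acts as the derivative along $\langle e,\cdot\rangle$ in the $j$th factor. Thus $A_p$ is the tensor product of a $\beta\gamma$-system and its commutant $W_p$, which is simple because $A_p$ is.

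The isomorphism (\ref{Stone}) holds over any commutative $\C$-algebra, provided the space of degree $\half$ is free and its pairing is perfect. Indeed, if $[\partial,y]=1$ and $\partial$ is locally nilpotent, then $\sum_k(-y)^k\partial^k/k!$ is a projection onto $\ker\partial$, and the usual proof needs nothing more.

\section{Spanning sets\label{Section-Spanning}}

Let $F^k$ be the span of the states $u^1(-1-j_1)\cdots u^l(-1-j_l)v$ with all $j_i\geq0$ and $\sum j_i\geq k$. This filtration is finite on each $V_n$. By \cite{Li}, $\gr V=\oplus_kF^k/F^{k+1}$ is a commutative algebra under $u(-1)v$, with a derivation $\partial$ induced by $L(-1)$. It is generated as a differential algebra by $F^0/F^1=R$.

Choose states $x_i\in V^{\lambda_i}$ $(1\leq i\leq r)$ of positive weight whose images generate $R$. Call the index $i$ \emph{nilpotent} if $\bar x_i$ is nilpotent in $R$, and fix $N$ such that $\bar x_i^N=0$ for all such $i$. If $i$ is not nilpotent, then $\lambda_i$ is a weight of $\C[X]$. Put $x_{i,j}=\partial^j\bar x_i/j!$. The next lemma uses the leading-term argument of \cite{FS}.

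\begin{lemma}\label{Span}
The space $\gr V$ is spanned by the monomials in the $x_{i,j}$ in which each variable with $i$ nilpotent has exponent less than $N$.
\end{lemma}

\paragraph{Proof}
If $i$ is nilpotent, then $(\sum_jx_{i,j}z^j)^N=e^{z\partial}\bar x_i^N=0$. The coefficient of $z^{Nj}$ expresses $x_{i,j}^N$ through products $x_{i,j_1}\cdots x_{i,j_N}$ with $\sum j_l^2>Nj^2$. There are finitely many monomials of each weight, so repeated substitution terminates. $\hfill\Box$\\

Suppose that $D$ is supporting. Let $I_0$ be the set of non-nilpotent $i$ with $Dx_i=0$, and let $Q\subseteq R$ be the subalgebra generated by the $\bar x_i$, $i\in I_0$. Then $Q$ modulo its nilradical is $\C[Y]$. Let $\cB$ be the set of monomials in Lemma \ref{Span} that contain no $x_{i,0}$ with $i\in I_0$. It generates $\gr V$ as a $Q$-module.

The $D$-eigenvalue of $x_{i,j}$ grows linearly with $j$. It is positive for each non-nilpotent variable that occurs in $\cB$. The generating function of $\cB$ is therefore a convergent product, and
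\begin{equation}\label{Count}
\sum_n|\cB[n]|\,|s|^n<\infty\qquad(0<|s|<1).
\end{equation}
In particular $\gr V[n]$ is a finitely generated $Q$-module, and the filtration $F$ is finite on $V[n]$.

\begin{lemma}\label{Chain}
Let $D$ be supporting. Let $V[n]=M^0\supseteq M^1\supseteq\cdots$ be $\T$-stable subspaces preserved by the $x_i(-1)$, $i\in I_0$. Suppose that each $M^j/M^{j+1}$ is a $\C[Y]$-module on which these operators act as $\bar x_i$. Then each quotient is finitely generated, and only finitely many have positive rank on a given component of $Y$.
\end{lemma}

\paragraph{Proof}
Give all subquotients the filtration induced by $F$. The $\gr M^j$ form a chain of $Q$-submodules of $\gr V[n]$, with successive quotients $\gr(M^j/M^{j+1})$. These quotients are finitely generated. The sum of their lengths at a minimal prime of $Q$ is at most the length of $\gr V[n]$ at that prime, which is finite. As $F$ is finite on $V[n]$, the same holds for the $M^j/M^{j+1}$. $\hfill\Box$\\

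We also record the criterion used after (\ref{Witten}).

\begin{lemma}\label{Trivial}
Let $\mathfrak{m}\subset R$ be the ideal of $p$. If $\dim\mathfrak{m}/\mathfrak{m}^2=\dim E_p$, then $W_p=\C$.
\end{lemma}

\paragraph{Proof}
Let $I^d\subseteq\gr V$ be the span of the products $\partial^{j_1}\bar u^1\cdots\partial^{j_l}\bar u^l$ with $u^i\in\ker p$ and $\sum(j_i+\half)\geq d$. By (\ref{Product}), these products lift to $G_p^d$, and $F^k\subseteq G_p^k$. Hence $\dim V/G_p^d\leq\dim(\gr V)/I^d$. The graded algebra associated to $I$ is generated by the spaces $\partial^j(\mathfrak{m}/\mathfrak{m}^2)$, of degree $j+\half$. So in degrees below $d$, the dimension of $A_p$ is at most that of its $\beta\gamma$-subalgebra. $\hfill\Box$

\section{Theorem \ref{TheoremGenus} proof\label{Section-Genus}}

In this section $D$ is supporting or zero, and $\cO$ is the structure sheaf of $U$.

\subsection{Bundles of vertex algebras}

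Put $\cV=\cO\otimes V$ and extend all products $\cO$-bilinearly. A section $\sigma$ of $\cV$ has a value $\sigma_p\in V$ at each point of its domain. Define $\pi\colon\cV\to\cO$ by $\pi(f\otimes v)=f\bar v$. For $v\in V$ put
\[
\tilde v=1\otimes v-\bar v\otimes\mathbf{1}.
\]
Then $\tilde v_p\in\ker p$, $\tilde v(-1)=v(-1)-\bar v$, and $\tilde v(n)=v(n)$ for $n\neq-1$.

For a vector field $\xi$, let $\nabla_\xi=\xi\otimes1$. For $b\in V[a]$, Lemma \ref{Fixed} allows us to define
\begin{equation}\label{Lie}
\cL_b=\nabla_{\xi_b}+b(0).
\end{equation}
This operator is a derivation of all products on $\cV$, and $\pi\cL_b=\xi_b\pi$.

We use the following fact twice. \emph{A coherent subquotient of $\cV$ on which all the $\cL_b$ act is locally free.} Indeed the $\xi_b$ span the tangent bundle of $U$, so the subquotient locally admits a connection.

\begin{lemma}\label{Bundle}
There are subsheaves $\cG^d\subseteq\cV$, stable under $\T$ and the $\cL_b$, such that $\cV/\cG^d$ is a vector bundle with fibers $V/G_p^d$.
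\end{lemma}

\paragraph{Proof}
The sections
\[
\tilde x_{i_1}(-1-j_1)\cdots\tilde x_{i_l}(-1-j_l)\mathbf{1}\qquad(j_1,\dots,j_l\geq0)
\]
span $\cV$, since the corresponding words in the $x_i$ span $V$. Let $\cH^d$ be the $\cO$-span of those with $\sum(j_k+\half)\geq d$. Then $\cV/\cH^d$ is coherent, and the values of $\cH^d$ at $p$ lie in $G_p^d$.

Fix $i\geq1$ and consider the functionals
\[
\varphi_{n,w}\colon\cV\to\cO,\qquad\sigma\mapsto\pi(\sigma(n)w)\qquad(w\in V,\ n<i-1).
\]
By (\ref{Product}) they kill $\cH^i$. Over an affine open set they therefore lie in a Noetherian module, and finitely many of them generate the same submodule as all of them. These finitely many give a map $\varphi\colon\cV\to\cO^k$ whose kernel on the fiber at $p$ is $K_{i,p}$.

We claim that the rank of $\varphi$ at $p$ is locally constant. It is the rank at $p$ of the matrix of functions $\overline{v(n)w}$, with rows indexed by $v$ and columns by $(n,w)$. Now
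\[
\xi_b\bigl(\overline{v(n)w}\bigr)=\overline{(b(0)v)(n)w}+\overline{v(n)b(0)w}.
\]
So the ideal generated by the minors of any fixed size is stable under all vector fields on $U$. On each connected component it is therefore zero or the unit ideal. This proves the claim.

It follows that the joint kernel $\cK_i$ of the $\varphi_{n,w}$ is locally a direct summand of $\cV$, with fibers $K_{i,p}$. It is $\T$-stable by (\ref{Scaling}). It is stable under $\cL_b$ because
\[
\varphi_{n,w}(\cL_b\sigma)=\xi_b\varphi_{n,w}(\sigma)-\varphi_{n,b(0)w}(\sigma).
\]

Let $\cG^d$ be the subsheaf spanned by the words (\ref{Words}), with the $v^j$ now local sections of $\cK_{i_j}$. It is quasi-coherent and stable under $\T$ and the $\cL_b$. It contains $\cH^d$, and its image in the fiber at $p$ is $G_p^d$. So $\cV/\cG^d$ is coherent with the stated fibers, and hence locally free. $\hfill\Box$\\

Since $U$ is reduced, a section lies in $\cG^d$ as soon as its values lie in $G_p^d$ for a dense set of points $p$. In particular (\ref{Product}) holds for the $\cG^d$. The sheaves
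\[
\cA(d)=\cG^d/\cG^{d+1/2}
\]
are vector bundles with fibers $A_p(d)$. Their sum $\cA$ is a sheaf of vertex algebras over $\cO$. We have $\cA(\half)=E$, where the class of $\tilde v$ corresponds to the differential of $\bar v$.

Let $\cW\subseteq\cA$ be the joint kernel of the $e(n)$, for local sections $e$ of $E$ and $n\geq0$. Apply (\ref{Stone}) over $\cO$, and use (\ref{Scaling}) to keep track of $\T$. This gives an equivariant isomorphism
\begin{equation}\label{StoneBundle}
\cA\cong\bigotimes_{j\geq0}\Sym(q^jE)\otimes\cW .
\end{equation}
Each graded piece of $\cW$ is a direct summand of a vector bundle, and the fiber of $\cW$ at $p$ is $W_p$. Through (\ref{StoneBundle}) we regard $\cN=\Theta\otimes\cW$ as a subbundle of $\cA$. It is obtained by omitting the variables $E[0]$ from the factor $j=0$.

\begin{lemma}\label{Connection}
For every local vector field $\xi$ on $U$ we have $\nabla_\xi\cG^d\subseteq\cG^{d-1/2}$. A section $\sigma$ of $\cG^d$ satisfies $\nabla_\xi\sigma\in\cG^d$ for all $\xi$ if and only if its class $[\sigma]$ in $\cA(d)$ lies in $\cN(d)$.
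\end{lemma}

\paragraph{Proof}
By Lemma \ref{Fixed} it suffices to take $\xi=\xi_b$ with $b\in V[a]$. By (\ref{Lie}),
\[
\nabla_{\xi_b}\sigma=\cL_b\sigma-\tilde b(0)\sigma .
\]
The first term lies in $\cG^d$. Since $\tilde b\in\cG^{1/2}$, the section $\tilde b(0)\sigma$ lies in $\cG^{d-1/2}$, and its class there is $[\tilde b](0)[\sigma]$. The classes $[\tilde b]$ span $E[a]$, which is dual to $E[0]$. In (\ref{StoneBundle}), their zero modes are therefore the derivatives in the variables $E[0]$ of the factor $j=0$. The joint kernel of these derivatives is $\cN$. $\hfill\Box$

\subsection{Proof of Theorem \ref{TheoremGenus}}

Define
\[
\Phi^d=\bigcap_{p\in U}G_p^d=\{v\in V\mid1\otimes v\in\cG^d\}.
\]
This filtration is $\T$-stable, and its intersection is zero by Theorem \ref{Point}. For $v\in\Phi^d$, call the class of $1\otimes v$ in $\cA(d)$ the \emph{symbol} of $v$. Since $\nabla_\xi(1\otimes v)=0$, Lemma \ref{Connection} shows that the symbol lies in $\cN(d)$. We obtain an equivariant injection
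\begin{equation}\label{Symbol}
M(d)=\Phi^d/\Phi^{d+1/2}\hookrightarrow\Gamma(U,\cN(d)).
\end{equation}
For $u\in V$, the operator $u(-1)=\bar u+\tilde u(-1)$ preserves $\Phi^d$ and multiplies symbols by $\bar u$. So the image of (\ref{Symbol}) is a $\C[Y]$-submodule. The main point is that it is large enough.

\begin{proposition}\label{Generate}
The symbols of the elements of $\Phi^d$ generate the sheaf $\cN(d)$.
\end{proposition}

\paragraph{Proof}
Let $Y_1$ be a component of $Y$, of dimension $\delta$, and put $U_1=U\cap Y_1$. Let $\sigma\in\C(Y_1)\otimes V$ be a rational section of $\cG^d$ on $U_1$ whose class lies in $\cN(d)$. We first construct $v\in\Phi^d$ whose symbol on $U_1$ is $[\sigma]$ times a nonzero rational function. Fix an integer $\nu\geq2d+1$.

Choose $\gamma^1,\dots,\gamma^\delta\in V$ whose images form a transcendence basis of $\C(Y_1)$. Choose $y\in V$ whose image generates $\C(Y_1)$ over $k=\C(\bar\gamma^1,\dots,\bar\gamma^\delta)$. Let $f(z)\in k[z]$ be the minimal polynomial of $\bar y$, and put $g(z)=f(z)/(z-\bar y)\in\C(Y_1)[z]$. Set
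\[
\rho=g\bigl(y(-1)\bigr)^\nu\sigma,\qquad\sigma'=\bigl(\tr_{\C(Y_1)/k}\otimes1\bigr)\rho\in k\otimes V .
\]

Let $p$ be a general point of $U_1$, and let $p=p_1,p_2,\dots,p_l$ be the points of $Y_1$ at which the $\bar\gamma^j$ take the same values as at $p$. Then
\[
\sigma'_p=\sum_{i=1}^l\ \prod_{j\neq i}\bigl(y(-1)-\bar y(p_j)\bigr)^\nu\sigma_{p_i}.
\]
The operator $y(-1)-\bar y(p)$ raises the filtration $G_p$ by $\half$. Each term with $i\neq1$ contains its $\nu$th power, and so lies in $G_p^{\nu/2}\subseteq G_p^{d+1/2}$. The term with $i=1$ lies in $G_p^d$, and is congruent to $f'(\bar y)(p)^\nu\sigma_p$ modulo $G_p^{d+1/2}$. So $\sigma'$ is a rational section of $\cG^d$ with
\[
[\sigma']=f'(\bar y)^\nu[\sigma],\qquad f'(\bar y)\neq0 .
\]
After multiplying $\sigma'$ by a nonzero polynomial in the $\bar\gamma^j$, we may assume that
\[
\sigma'=\sum_if_i(\bar\gamma^1,\dots,\bar\gamma^\delta)\otimes v_i
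\]
with polynomials $f_i$ and states $v_i\in V$.

Now replace the functions by operators, and put
\[
v'=\sum_if_i\bigl(\gamma^1(-1),\dots,\gamma^\delta(-1)\bigr)v_i\in V .
\]
The $\gamma^j(-1)$ need not commute, so we write each monomial with its factors in increasing order of $j$. Substituting $\gamma^j(-1)=\bar\gamma^j+\tilde\gamma^j(-1)$ and expanding gives the finite sum
\begin{equation}\label{Taylor}
1\otimes v'=\sum_{n_1,\dots,n_\delta\geq0}\frac{\tilde\gamma^1(-1)^{n_1}\cdots\tilde\gamma^\delta(-1)^{n_\delta}}{n_1!\cdots n_\delta!}\,\nabla_1^{n_1}\cdots\nabla_\delta^{n_\delta}\sigma' .
\end{equation}
Here $\nabla_j$ is the derivative along the rational vector field $\partial/\partial\bar\gamma^j$.

Consider a term with $n=\sum n_j\geq1$. The class $[\sigma']$ lies in $\cN(d)$. By Lemma \ref{Connection}, the first derivative keeps $\sigma'$ in $\cG^d$, and each of the other $n-1$ derivatives lowers the degree by at most $\half$. Each of the $n$ operators $\tilde\gamma^j(-1)$ raises the degree by $\half$. So this term lies in $\cG^{d+1/2}$. Hence $1\otimes v'$ lies in $\cG^d$ on a dense open subset of $U_1$, and therefore on all of $U_1$. Its class is $[\sigma']$.

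Finally, choose $w\in V$ such that $\bar w$ vanishes on the other components of $Y$ but not on $Y_1$, and put $v=w(-1)^\nu v'$. At the points $p$ of the other components we have $v\in G_p^{\nu/2}$. So $v\in\Phi^d$, and its symbol on $U_1$ is $\bar w^\nu[\sigma']$, as required.

Let $\cM\subseteq\cN(d)$ be the subsheaf generated by all symbols. We have shown that $\cN(d)/\cM$ is a torsion sheaf. Since $\cL_b(1\otimes v)=1\otimes b(0)v$, the operators $\cL_b$ on $\cA(d)$ preserve $\cM$. Hence $\cA(d)/\cM$ is locally free, and its torsion subsheaf $\cN(d)/\cM$ is zero. $\hfill\Box$\\

Let $f\in\C[Y]$ be such that the principal open set $Y_f$ lies in $U$. By the proposition, the map $M(d)_f\to\Gamma(Y_f,\cN(d))$ is onto. It is also injective, because a section of $\cN(d)$ over $U$ that vanishes on $Y_f$ is killed by $f$. So the sheaf defined by $M(d)$ on $U$ is $\cN(d)$.

Next we prove finite generation. If $D$ is supporting, apply Lemma \ref{Chain} to the spaces $\Phi^d[n]$. It shows that each $M(d)[n]$ is finitely generated. Only finitely many $n$ occur in the vector bundle $\cN(d)$, so $M(d)$ is finitely generated.

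If $D=0$, then $U$ is the union of the open leaves of $X$. Leaves have even dimension, so the complement of $U$ has codimension at least two in each component of $X$. Extend $\cN(d)$ to a reflexive sheaf on the normalization of $X$. Its global sections are $\Gamma(U,\cN(d))$, which is therefore a finitely generated $\C[X]$-module. The same then holds for the submodule $M(d)$. This proves part 1.

For part 2, Lemma \ref{Chain} also shows that for fixed $n$ only finitely many of the bundles $\cN(d)[n]$ are nonzero. So $\cN[n]$ has finite rank. By (\ref{Symbol}) the chain $\Phi^d[n]$ becomes constant, and its limit is zero. Thus
\begin{equation}\label{Mn}
M[n]=\bigoplus_dM(d)[n]
\end{equation}
is a finitely generated $\T$-equivariant $\C[Y]$-module. It has the same character as $V[n]$, and its sheaf on $U$ is $\cN[n]$.

Suppose that $U=Y\setminus\{0\}$, and let $\mathfrak{m}$ be the ideal of the vertex. The kernel and cokernel of $M[n]\to H^0(U,\cN[n])$, and the groups $H^i(U,\cN[n])$ with $i>0$, are the local cohomology modules of $M[n]$ at $\mathfrak{m}$. These are graded Artinian modules, so they vanish in large $L(0)$-weight. This gives (\ref{Genus}) and finishes the proof of Theorem \ref{TheoremGenus}.

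\medskip
\noindent{\bf Remark.}\ \ In the situation of (\ref{Witten}) we have $a=1$. Lemma \ref{Fixed} and (\ref{Scaling}) then give $E[0]=T^*U$ and $E_+=E[1]=q\,TU$. So
\[
\Theta=\bigotimes_{j\geq1}\Sym\bigl(q^j(TU\oplus T^*U)\bigr).
\]
On $P$, the bundle $TU$ descends to an extension of $TP$ by a trivial line bundle. This accounts for the first factor in (\ref{Witten}).

\section{Theorem \ref{TheoremPole} proof\label{Section-Pole}}

We begin with part 1. If $|t^\kappa|<1$ for all nonzero weights $\kappa$ of $\C[X]$, then Lemma \ref{Span} bounds $\sum_\lambda\dim V^\lambda|t^\lambda|$ by the convergent product
\begin{equation}\label{Majorant}
\prod_{i\text{ nilpotent}}\ \prod_{j\geq0}\Bigl(\sum_{k<N}|q^jt^{\lambda_i}|^k\Bigr)\prod_{i\text{ not nilpotent}}\ \prod_{j\geq0}\bigl(1-|q^jt^{\lambda_i}|\bigr)^{-1}.
\end{equation}
Conversely, let $\kappa$ be a nonzero weight of $\C[X]$. Since this ring is reduced, $V^{k\kappa}\neq0$ for all $k\geq0$. So absolute convergence requires $|t^\kappa|<1$.

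Next we prove part 2. The leading term of the Hilbert series of a finitely generated graded $\C[Y]$-module is determined by its ranks on the components of dimension $\delta$. For the module (\ref{Mn}) this gives
\[
\lim_{u\to1^-}(1-u)^\delta\tr_{V[n]}u^{L(0)}=\sum_{i=1}^l\deg Y_i\cdot\dim\cN_{p_i}[n].
\]
The set $\cB[n]$ generates $\gr V[n]$ over $Q$, and $Q$ has Krull dimension $\delta$. So there is a constant $C$, independent of $n$, such that for $0<u<1$,
\[
(1-u)^\delta\tr_{V[n]}u^{L(0)}\leq|\cB[n]|\,(1-u)^\delta\tr_Qu^{L(0)}\leq C\,|\cB[n]| .
\]
Multiply by $s^n$ and sum over $n$. By (\ref{Count}) and dominated convergence we obtain (\ref{Leading}), with the right side absolutely convergent.

Finally we prove part 3. The hypothesis on $x$ implies that $x$ has positive weight, that $Dx=0$, and that $\C[Y]$ is finite over $\C[\bar x]$. So $Y$ is a curve, and every weight of $\C[Y]$ is a rational multiple of $\lambda$. Each component of $Y\setminus\{0\}$ is an orbit of $q^{L(0)}$, and therefore lies in a leaf. Hence $U=Y\setminus\{0\}$. We may include $x$ among the generators $x_i$, and then $Q/\bar xQ$ is finite-dimensional.

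The function $\bar x$ has no zeros on $U$. By (\ref{Symbol}) it acts injectively on each $M(d)$. So each $M[n]$ is a free $\C[\bar x]$-module with a finite basis of weight vectors. Since the filtration $\Phi$ has zero intersection, $x(-1)$ is also injective on $V$. Therefore, as formal series,
\begin{equation}\label{Quotient}
(1-t^\lambda)Z(t)=\tr_{V/x(-1)V}t=\sum_n\tr_{M[n]/\bar xM[n]}t .
\end{equation}

With respect to $F$, the graded space of $V/x(-1)V$ is a quotient of $\gr V/\bar x\gr V$. The latter is spanned by the products of $\cB$ with a basis of $Q/\bar xQ$. So (\ref{Quotient}) is majorized by a finite sum of monomials in $|t|$ times the product (\ref{Majorant}), with the factors having $i\in I_0$ and $j=0$ removed. We have $|t_0^{\lambda_i}|=1$ for $i\in I_0$, and $|t_0^{\lambda_i}|<1$ for the other non-nilpotent $i$. Hence the majorant converges uniformly near $t_0$. This gives the holomorphic extension.

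It remains to evaluate (\ref{Quotient}) at $t_0$. Since $t_0^\lambda=1$, the element $t_0$ fixes $\bar x$. Using the basis of $M[n]$ chosen above, we see that $t_0$ has the same eigenvalues on $M[n]/\bar xM[n]$ as on $M[n]/(\bar x-1)M[n]$. The function $\bar x$ is homogeneous of positive weight, so the equation $\bar x=1$ defines a reduced finite subscheme of $U$. By Theorem \ref{TheoremGenus},
\[
M[n]/(\bar x-1)M[n]\cong\bigoplus_{p\in Y,\ \bar x(p)=1}\cN_p[n].
\]
The element $t_0$ permutes the summands, and only the fixed points $p$ contribute to its trace. Summing over $n$, the value of (\ref{Quotient}) at $t_0$ is
\[
\sum_p\tr_{\Theta_p\otimes W_p}t_0 ,
\]
with $p$ as in the statement of the theorem. Each trace converges absolutely, because its eigenvalues are among the terms of (\ref{Quotient}) at $t_0$. It therefore equals $\tr_{\Theta_p}t_0\cdot\tr_{W_p}t_0$. By (\ref{Theta}), the first factor is the reciprocal of the denominator in (\ref{Residue}). This proves Theorem \ref{TheoremPole}.

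\end{document}
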